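# Quasi-tight framelets with $M$ generators on the line and $|\det M|+1$ generators in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao and Han found the least number of generators of a univariate quasi-tight framelet when both the mask $a$ and the moment-correcting filter $\Theta$ are prescribed. We minimize over $\Theta$ as well. On the line with dilation $M$, every mask satisfying the basic sum rule admits $M$ generators with the largest possible order of vanishing moments. The construction is explicit and preserves symmetry, and we determine exactly when $M-1$ generators suffice. In any dimension and for any dilation matrix $M$, we show that $|\det M|+1$ generators suffice, with maximal vanishing moments and $\Theta=|\theta|^2$. This bound is sharp for nonnegative $\Theta$ in every dimension.

## 1. Introduction

### 1.1 Setting

Let $M$ be a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$, and put $N=|\det M|$. Let $R=\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1}]$. For $f\in R$ write $\hat f(\xi)=f(e^{-i\xi})$, and let $f^*\in R$ be the Laurent polynomial equal to $\bar f$ on the torus $\mathbb T^d$. We call $f$ *Hermitian* if $f^*=f$, and *real* if its coefficients are real.

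Let $I$ be the ideal of Laurent polynomials vanishing at $1=(1,\dots,1)$. Then $f\in I^m$ means $\hat f(\xi)=O(|\xi|^m)$, that is, $f$ has $m$ *vanishing moments*.

Define $\tau:(\mathbb C^*)^d\to(\mathbb C^*)^d$ by $\tau(e^{-i\xi})=e^{-iM^T\xi}$, and put
$$Uf=f\circ\tau,\qquad \Omega_j=\ker\tau^j,\qquad \Omega=\Omega_1 .$$
Then $|\Omega|=N$ and $UI^m\subset I^m$. A *mask* is an element $a\in R$ with $a(1)=1$. Its order of sum rules, $\operatorname{sr}(a)$, is the largest $m$ such that $a(\omega z)\in I^m$ for all $\omega\in\Omega\setminus\{1\}$.

A *quasi-tight bank* for $a$ consists of a Hermitian $\Theta\in R$ with $\Theta(1)=1$, *generators* $b_1,\dots,b_s\in R$, and signs $\epsilon_\ell=\pm1$, such that
$$\sum_{\ell=1}^s\epsilon_\ell\, b_\ell(z)\overline{b_\ell(z')}=\Theta(z)\delta_{z,z'}-\Theta(w)\,a(z)\overline{a(z')}\tag{1}$$
for all $w\in\mathbb T^d$ and $z,z'\in\tau^{-1}(w)$. For fixed $w$, the right side is an $N\times N$ Hermitian matrix, denoted $X_\Theta(w)$.

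Banks give framelets through the oblique extension principle of [CHS, DHRS]. We use the form in [HL, §2.1]. Suppose that $\hat\phi(\xi)=\prod_{j\ge1}\hat a((M^T)^{-j}\xi)$ defines a function $\phi\in L_2(\mathbb R^d)$, and that all $b_\ell\in I^m$ with $m\ge1$. Put $\hat\psi^\ell(M^T\xi)=\hat b_\ell(\xi)\hat\phi(\xi)$. Then the $\psi^\ell$ are compactly supported and have $m$ vanishing moments. The functions $\psi^\ell_{j,k}=N^{j/2}\psi^\ell(M^j\cdot-k)$ form a frame, and
$$f=\sum_{j\in\mathbb Z}\sum_{\ell=1}^s\sum_{k\in\mathbb Z^d}\epsilon_\ell\langle f,\psi^\ell_{j,k}\rangle\psi^\ell_{j,k},\qquad f\in L_2(\mathbb R^d).$$
The corresponding nonhomogeneous expansion also holds. It therefore suffices to study (1).

Two restrictions are immediate.

* If all $b_\ell\in I^m$, then taking $z'=\omega z$ in (1) gives $m\le\operatorname{sr}(a)$. So $\operatorname{sr}(a)$ is the largest possible order of vanishing moments, and the hypothesis $\operatorname{sr}(a)\ge1$ is necessary.
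* For generic $w$, the matrix $X_\Theta(w)$ is a rank-one perturbation of an invertible matrix. Hence $s\ge N-1$.

Let $s(a)$ be the least number of generators among all banks for $a$. Let $s_+(a)$ be the least number among banks with $\Theta\ge0$ on $\mathbb T^d$. These definitions impose no vanishing moments.

### 1.2 Previous results

Write $\nu_+$ and $\nu_-$ for the numbers of positive and negative eigenvalues.

**Theorem A** (Diao–Han [DH1, Theorem 1 and §6]). *Let $d=1$ and $M\ge2$. Fix $a$ and $\Theta$, and let $1\le m\le \operatorname{sr}(a)$ satisfy $\Theta-aa^*U\Theta\in I^{2m}$. The least number of generators in (1) for this $\Theta$ is*
$$s_{a,\Theta}=\max_{w\in\mathbb T}\nu_+(X_\Theta(w))+\max_{w\in\mathbb T}\nu_-(X_\Theta(w)),$$
*and it is attained with all $b_\ell\in I^m$.*

Theorem A does not say how small $s_{a,\Theta}$ can be made for a given refinable function. For positive $\Theta$ it gives the bound $M+1$, and Examples 1 and 5 of [DH1] use three generators for $M=2$. The other closest results are the following.

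* On the line, tight framelets with maximal vanishing moments exist under additional hypotheses, such as stability of the shifts of $\phi$ [CHS, CHSS]. For $M=2$ and stable shifts, two generators suffice [CHS], and three suffice if symmetry is required [HM].
* For $M=2$ and prescribed $\Theta$, Diao, Han and Lu [DHL] characterize when there are two symmetric generators of opposite signs. Their criterion requires a certain determinant to equal $-ff^*$ for some $f$ with symmetry.
* In several variables, quasi-tight framelets with high vanishing moments always exist. This is proved in [DH2] for real masks and $\Theta=1$, and in [HL] with the full order $\operatorname{sr}(a)$. These theorems leave the number of generators unspecified. I know of no earlier bound depending on $N$ alone.
* Constructions with few generators are known for dual framelets [DaH, EH], where the analysis and synthesis functions need not agree up to sign.

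### 1.3 New results

**Theorem 1.** *Let $d=1$ and $M\ge2$, and let $a$ be any mask with $m=\operatorname{sr}(a)\ge1$.*

*(a) For each $p\in\{1,\dots,M-1\}$ there is a bank with $M$ generators, all in $I^m$, having $p$ positive and $M-p$ negative signs. If $a$ is real, the bank is real. If $a(z)=z^na(1/z)$ for some integer $n$, every generator is symmetric or antisymmetric.*

*(b) We have $s(a)=M$, unless some Hermitian $\Theta\in R$ with $\Theta(1)=1$ satisfies the rational identity*
$$\sum_{z^M=w}\frac{a(z)a^*(z)}{\Theta(z)}=\frac1{\Theta(w)}.\tag{E}$$
*In that case $s(a)=M-1$, and this is also attained with all generators in $I^m$.*

*Condition (E) can hold only if $\sum_{z^M=w}|a(z)|^2=1$ on $\mathbb T$, or if $\prod_{i=1}^k|a(\zeta_i)|^2=M^{-nk}$ for some integer $n\ge1$ and some cycle $\{\zeta_1,\dots,\zeta_k\}\subset\mathbb T\setminus\{1\}$ of $z\mapsto z^M$.*

Thus two generators always suffice for dilation $2$, with no stability assumption. For the masks in Examples 1 and 5 of [DH1] we get two generators with symmetry instead of three generators. In Example 5 we also get two vanishing moments instead of one. Moreover, the criterion of [DHL] can be met for every symmetric mask with $\operatorname{sr}(a)\ge1$ by a suitable choice of $\Theta$.

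**Theorem 2.** *Let the dimension $d$ and the dilation matrix $M$ be arbitrary, and let $a$ be any mask with $m=\operatorname{sr}(a)\ge1$. There is a bank with $N+1$ generators, all in $I^m$, with exactly one negative sign and with $\Theta=\theta\theta^*$ for some $\theta\in R$. If $a$ is real, then $\theta$ and the generators can be chosen real.*

For given $N$, this bound does not depend on the dimension, the support of the mask, or the order of vanishing moments. It exceeds the universal lower bound by $2$.

**Theorem 3.** *Let $M=q\,\mathrm{Id}$ with $q\ge2$, in any dimension. For every $m\ge1$ there is a real mask with $\operatorname{sr}(a)=m$, whose refinable function is a compactly supported spline, such that $s(a)\ge N$ and $s_+(a)=N+1$.*

So Theorem 2 is sharp for nonnegative $\Theta$, and Theorem 1(a) would be false if $\Theta$ could not change sign. Sign-changing $\Theta$ are allowed in [DH1], and one is used in its Example 2.

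Theorem A is used only for the exceptional case of Theorem 1(b). The other constructions need no matrix spectral factorization.

## 2. Notation and elementary facts

We regard both sides of (1) as functions on $\{(z,z')\in\mathbb T^d\times\mathbb T^d:\tau z=\tau z'\}$. Put
$$(f\otimes g)(z,z')=f(z)\overline{g(z')},\qquad [f]=f\otimes f,\qquad f\vee g=f\otimes g+g\otimes f .$$
Then (1) reads
$$\sum_\ell\epsilon_\ell[b_\ell]=X_\Theta=\Theta\delta-(U\Theta)[a].$$
An element $y\in UR$ takes the same value at $z$ and $z'$. Hence
$$(yf)\vee g=f\vee(y^*g)\qquad(y\in UR).\tag{2}$$
We also use the polarization identity
$$f\vee g=[\tfrac12f+g]-[\tfrac12f-g].\tag{3}$$

*Matching Taylor polynomials.* For every analytic germ $W$ at $\xi=0$ and every $K$, there is $f\in R$ with $\hat f=W+O(|\xi|^K)$. Indeed, the functions $e^{-i\xi_j}-1$ are local coordinates. If $W$ is real for real $\xi$, replacing $f$ by $(f+f^*)/2$ makes $f$ Hermitian. If $W$ is also even, averaging $f(z)$ and $f(1/z)$ makes $f$ real as well.

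Matching an infinite product in this way is the standard method of recovering vanishing moments [CHS, DHRS, DaH].

*Norms.* For $f\in R$ define $(\mathcal Nf)(w)=\prod_{\tau z=w}f(z)$. This is a Laurent polynomial, because the $\Omega$-invariant elements of $R$ are exactly those of $UR$. We have
$$(U^j\mathcal N^jf)(z)=\prod_{\zeta\in\Omega_j}f(\zeta z).\tag{4}$$
In particular, $f$ divides $U^j\mathcal N^jf$.

## 3. Proof of Theorem 1

### 3.1 Part (a)

**Step 1: a decomposition independent of the mask.** Put
$$c=\cos\frac{p\pi}M,\qquad v(z)=\frac{z+z^{-1}-2c}{2-2c}.$$
If $z,z'\in\mathbb T$ and $z^M=z'^M$, then $M\delta_{z,z'}=\sum_{j=0}^{M-1}z^jz'^{-j}$. Multiplying by $z+z'^{-1}-2c$ and using $z^M=z'^M$ gives
$$\begin{aligned}M(2-2c)\,v(z)\delta_{z,z'}={}&(z+z^{-1}-c)+(z'+z'^{-1}-c)\\&+\sum_{j=1}^{M-2}\big(z^{j+1}z'^{-j}+z^jz'^{-j-1}\big)-2c\sum_{j=1}^{M-1}z^jz'^{-j}.\end{aligned}$$

The second line is the form of the $(M-1)\times(M-1)$ tridiagonal matrix with diagonal entries $-2c$ and off-diagonal entries $1$. For $1\le\ell\le M-1$, this matrix has eigenvalues $2\cos(\ell\pi/M)-2c$, with orthonormal eigenvectors $\big(\sqrt{2/M}\,\sin(j\ell\pi/M)\big)_j$. The eigenvalue with $\ell=p$ vanishes. Therefore
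$$v\delta=\beta\vee1+\sum_{\ell\ne p}\lambda_\ell[s_\ell],\tag{5}$$
where
$$\beta=\frac{z+z^{-1}-c}{M(2-2c)},\qquad \lambda_\ell=\frac{\cos(\ell\pi/M)-c}{M(1-c)},\qquad s_\ell=\sqrt{\frac2M}\sum_{j=1}^{M-1}\sin\frac{j\ell\pi}{M}\,z^j .$$
Of the $M-2$ coefficients $\lambda_\ell$ in (5), exactly $p-1$ are positive and the rest are negative.

**Step 2: vanishing moments for these $M-2$ terms.** We have $s_\ell(z)=(-1)^{\ell+1}z^Ms_\ell(1/z)$. Let $q_\ell(w)$ be the Taylor polynomial of degree $m-1$ of $s_\ell(w^{1/M})$ at $w=1$. Put
$$y_\ell(z)=\tfrac12\big(q_\ell(z^M)+(-1)^{\ell+1}z^Mq_\ell(z^{-M})\big),\qquad d_\ell=s_\ell-y_\ell .$$
Then $y_\ell\in UR$ and $d_\ell\in I^m$. Both are real and have the same symmetry as $s_\ell$. By (2),
$$[s_\ell]=[d_\ell]+\big(y_\ell^*s_\ell-\tfrac12y_\ell y_\ell^*\big)\vee1 .$$
Thus (5) becomes
$$v\delta=h_0\vee1+\sum_{\ell\ne p}\lambda_\ell[d_\ell],\qquad h_0=\beta+\sum_{\ell\ne p}\lambda_\ell\big(y_\ell^*s_\ell-\tfrac12y_\ell y_\ell^*\big).\tag{6}$$
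Since $y_\ell$ and $s_\ell$ have the same symmetry, $h_0(1/z)=h_0(z)$. As $h_0$ is real, it is Hermitian.

**Step 3: the choice of $\Theta$.** Near $0$, the product
$$W(\xi)=\prod_{j\ge0}|\hat a(M^{-j}\xi)|^{-2}$$
is positive and real analytic. It satisfies $W(0)=1$ and $W(\xi)=|\hat a(M\xi)|^2W(M\xi)$. Choose a Hermitian $g\in R$ with
$$\hat g(\xi)=\big(W(\xi/M)/\hat v(\xi/M)\big)^{1/2}+O(|\xi|^{2m}),$$
and define
$$V=v\,(Ug)^2,\qquad \Theta=aa^*V .$$
Then $\Theta$ is Hermitian, $\Theta(1)=1$, and $\hat V=W+O(|\xi|^{2m})$. The functional equation for $W$ gives
$$V-U\Theta\in I^{2m}.\tag{7}$$

Let $h=(Ug)^2h_0-\frac12U\Theta$, which is Hermitian. By (6),
$$V\delta-U\Theta=h\vee1+\sum_{\ell\ne p}\lambda_\ell[(Ug)d_\ell].\tag{8}$$
Setting $z=z'$ in (8) gives $2h=V-U\Theta-\sum_{\ell\ne p}\lambda_\ell(Ug)^2d_\ell d_\ell^*$. Hence $h\in I^{2m}$ by (7).

Now multiply (8) by $[a]$. Since $[a]\delta=aa^*\delta$, we obtain
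$$X_\Theta=(ah)\vee a+\sum_{\ell\ne p}\lambda_\ell[a(Ug)d_\ell].$$

**Step 4: the last two generators.** Let $y=(1-z^M)^m\in UR$. The mask $a$ is divisible by $(1+z+\dots+z^{M-1})^m$, and $h$ is divisible by $(1-z)^{2m}$. So $G=ah/y^*$ is a Laurent polynomial in $I^m$. By (2), $(ah)\vee a=G\vee(ya)$. Then (3) gives
$$X_\Theta=[\tfrac12ya+G]-[\tfrac12ya-G]+\sum_{\ell\ne p}\operatorname{sgn}(\lambda_\ell)\Big[\sqrt{|\lambda_\ell|}\;a(Ug)d_\ell\Big].$$
This is a bank with $M$ generators in $I^m$, of which $p$ have positive sign.

If $a$ is real or symmetric, then $|\hat a|^2$ is even. We may then take $g$ real, and $g$, $\Theta$ and $h$ are real and invariant under $z\mapsto1/z$. The generators are therefore real when $a$ is real.

When $a$ is symmetric, each $a(Ug)d_\ell$ is symmetric or antisymmetric. So are
$$\tfrac12ya\pm G=ay\Big(\frac12\pm\frac{h}{yy^*}\Big),$$
because the last factor is invariant under $z\mapsto1/z$. This proves (a). ∎

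For $M=2$ the sum over $\ell$ is empty, and the construction reads
$$\Theta(z)=a(z)a^*(z)V(z),\qquad b_\pm(z)=\frac{a(z)}2\left((1-z^2)^m\pm\frac{V(z)-\Theta(z^2)}{(1-z^{-2})^m}\right).$$

### 3.2 Part (b)

By part (a) and the rank bound, $s(a)\in\{M-1,M\}$. The determinant formula for a rank-one perturbation gives
$$\det X_\Theta(w)=(\mathcal N\Theta)(w)-\Theta(w)S(w),\qquad S(w)=\sum_{z^M=w}a(z)a^*(z)\prod_{\substack{z'^M=w\\ z'\ne z}}\Theta(z'),$$
and $S\in R$. Thus (E) is equivalent to $\det X_\Theta\equiv0$. In particular, (E) is necessary for $s(a)=M-1$.

Conversely, assume (E). We verify the hypotheses of Theorem A and compute $s_{a,\Theta}$.

**Zeros of $\Theta$.** For $M=2$ the following observation is known; see [DH1, §2].

By (E), $\Theta$ divides $\mathcal N\Theta$. Counted with multiplicity, the zeros of $\mathcal N\Theta$ in $\mathbb C^*$ are the $M$-th powers of the zeros of $\Theta$. The two multisets have the same size, so they coincide. Hence $z\mapsto z^M$ permutes the zeros of $\Theta$ and preserves their multiplicities. In particular, all zeros are roots of unity. Since $\Theta(1)\neq0$, none lies in $\Omega$.

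Put $\rho=U\Theta/\Theta$, so that (E) reads $\sum_{z^M=w}|a(z)|^2\rho(z)=1$ on $\mathbb T$. Let $\zeta$ be a zero of $\Theta$. Then $\rho$ is finite and nonzero at $\zeta$, and it vanishes at the other points of $\zeta\Omega$. Therefore
$$|a(\zeta)|^2\rho(\zeta)=1,\qquad\text{and so }\rho(\zeta)>0.\tag{9}$$

Along a cycle $\zeta_1,\dots,\zeta_k$ of zeros of multiplicity $n$, the leading Taylor coefficients of $\Theta$ cancel. This gives
$$\prod_i\rho(\zeta_i)=\prod_i(M\zeta_i^{M-1})^n=M^{nk}.$$
If $\Theta$ has no zeros, then $\Theta=1$. Together with (9), this proves the last assertion of (b).

**Moments.** For $z\in\mathbb T$ near $1$, (E) gives
$$\Theta(z)-\Theta(z^M)|a(z)|^2=\Theta(z)\Theta(z^M)\sum_{\omega\in\Omega\setminus\{1\}}\frac{|a(\omega z)|^2}{\Theta(\omega z)}=O(|z-1|^{2m}).$$

**Inertia.** Let $w\in\mathbb T$ with $\Theta(w)\ne0$. Then $\Theta$ has no zero in $\tau^{-1}(w)$. Consider the matrix
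$$\begin{pmatrix}\operatorname{diag}(\Theta(z))_{z^M=w}&\mathbf a\\ \mathbf a^*&1/\Theta(w)\end{pmatrix},\qquad \mathbf a=(a(z))_{z^M=w}.$$
The Schur complement of its upper left block is $0$ by (E). The Schur complement of its lower right entry is $X_\Theta(w)$. Comparing inertias gives
$$\nu_\pm(X_\Theta(w))=\#\{z:z^M=w,\ \pm\Theta(z)>0\}-\mathbf 1_{\{\pm\Theta(w)>0\}} .$$

These two numbers have sum $M-1$. They can change only when $w$ crosses a zero of $\Theta$. Exactly one preimage $\zeta$ of such a zero is itself a zero. By (9), $\Theta(z)$ and $\Theta(z^M)$ have the same sign for $z$ near $\zeta$. Hence the two numbers do not change there either.

At the zeros themselves, $\nu_\pm$ cannot be larger, by continuity of eigenvalues. So $s_{a,\Theta}=M-1$, and Theorem A gives a bank with $M-1$ generators in $I^m$. ∎

## 4. Proof of Theorem 2

In Step 4 above we moved a factor $y\in UI^m$ from one side of $\vee$ to the other. For $d\ge2$ the ideal $I^m$ is not principal, so high-order vanishing does not supply such a factor. Instead we produce one by solving a functional equation modulo a suitably chosen polynomial $\gamma$.

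### 4.1 A functional equation modulo a hypersurface

**Lemma 4.** *Let $m,n\ge1$, and let $\lambda,\kappa,\gamma\in R$ satisfy $\lambda(1)=\kappa(1)\ne0$ and $\gamma(1)=0$. Assume that*

*(i) neither $\lambda$ nor $\gamma$ has a zero in $\Omega_{n+1}\setminus\{1\}$;*

*(ii) the point $1$ is an isolated common zero of $\gamma,U\gamma,\dots,U^n\gamma$ in $(\mathbb C^*)^d$.*

*Then there is $\vartheta\in R$ with $\vartheta(1)=1$ and*
$$\lambda\vartheta-\kappa\,U\vartheta\in\gamma I^m .$$
*If $\lambda,\kappa,\gamma$ are real, then $\vartheta$ can be chosen real.*

*Proof.* On rational functions define $Lf=(\kappa/\lambda)Uf$. Then $L(fg)=(Uf)(Lg)$. Put
$$D=\prod_{l=1}^n\mathcal N^l\lambda,\qquad \gamma_j=U^j\mathcal N^n\gamma\quad(0\le j\le n).$$
By (4), $\gamma$ divides $\gamma_n$.

We have $L^jD=U^jD\cdot\prod_{i=0}^{j-1}U^i(\kappa/\lambda)$. For $1\le l\le j\le n$, the factor $U^j\mathcal N^l\lambda$ of $U^jD$ is divisible by $U^{j-l}\lambda$, again by (4). Hence
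$$L^jD\in R\qquad(0\le j\le n).\tag{10}$$

*Step 1: an auxiliary ideal.* Let $\mathfrak a=D\cdot(\gamma_0,\dots,\gamma_n)\cdot I^m$, and let $Z\subset(\mathbb C^*)^d$ be its zero set. By (i) and $\lambda(1)\neq0$, the polynomial $D$ has no zero in $\Omega$, and $\gamma_0$ has no zero in $\Omega\setminus\{1\}$. So $Z\cap\Omega=\{1\}$.

By (4) and (i), $\gamma_n/\gamma$ does not vanish at $1$. Thus $U^n\gamma_j=U^j\gamma_n$ has the same zeros near $1$ as $U^j\gamma$. Since $\tau^n$ is a local biholomorphism fixing $1$, assumption (ii) shows that $1$ is isolated in $Z$.

An isolated point of a complex algebraic set is an irreducible component. So $Z\setminus\{1\}$ is an algebraic set disjoint from the finite set $\Omega$. Choose $E_0\in R$ that vanishes on $Z\setminus\{1\}$ and at no point of $\Omega$. Every element of $E_0I$ vanishes on $Z$. By the Nullstellensatz there is $K\ge1$ with
$$EI^K\subset\mathfrak a,\qquad\text{where }E=E_0^K .$$

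*Step 2: a solution modulo $\mathfrak a$.* The product
$$W(\xi)=\prod_{j\ge1}(\hat\lambda/\hat\kappa)\big((M^T)^{-j}\xi\big)$$
converges to an analytic germ at $0$. It satisfies $W(0)=1$ and $W(\xi)=(\hat\kappa/\hat\lambda)(\xi)\,W(M^T\xi)$.

The polynomial $E\,\mathcal N(E\lambda)$ does not vanish at $1$. So we can choose $g\in R$ such that
$$\vartheta_0=E\,\mathcal N(E\lambda)\,g\qquad\text{satisfies}\qquad\hat\vartheta_0=W+O(|\xi|^K).$$
Since $E\lambda$ divides $U\mathcal N(E\lambda)$, both $\vartheta_0$ and $L\vartheta_0$ lie in $ER$. Their difference vanishes to order at least $K$ at $1$, and $E(1)\ne0$. Hence the difference lies in $EI^K\subset\mathfrak a$, and we may write
$$(1-L)\vartheta_0=\sum_{j=0}^nf_j,\qquad f_j=D\gamma_jh_j,\quad h_j\in I^m .$$

*Step 3: telescoping.* For $0\le i\le n-j$, (10) gives
$$L^if_j=(L^iD)\,\gamma_{j+i}\,U^ih_j\in\gamma_{j+i}I^m .$$
Define
$$\vartheta=\vartheta_0-\sum_{j=0}^{n-1}\ \sum_{i=0}^{n-j-1}L^if_j\in R.$$
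Then $\vartheta(1)=1$ and
$$(1-L)\vartheta=\sum_{j=0}^nL^{n-j}f_j\in\gamma_nI^m\subset\gamma I^m .$$
Multiplying by $\lambda$ gives $\lambda\vartheta-\kappa U\vartheta=\gamma H$ with $H\in I^m$. If the data are real, replace the coefficients of $\vartheta$ and $H$ by their real parts. ∎

### 4.2 Choice of the hypersurface

Let $\alpha_0,\dots,\alpha_{N-1}$ represent $\mathbb Z^d/M\mathbb Z^d$, and put $e_i=N^{-1/2}z^{\alpha_i}$. Write $a=\sum_i(Ua_i)e_i$ with $a_i\in R$. Orthogonality of characters gives
$$\sum_i[e_i]=\delta,\qquad (Ua_i)(z)=\sum_{\omega\in\Omega}a(\omega z)e_i^*(\omega z).$$
The sum rules therefore imply
$$Ua_i\equiv ae_i^*\pmod{I^m},\qquad a_i(1)=N^{-1/2}.\tag{11}$$

**Lemma 5.** *There are Hermitian $\lambda,\gamma,\gamma'\in R$ and an integer $n\ge1$ with the following properties. With $\kappa=1-\lambda a_0$, the hypotheses of Lemma 4 hold, and*
$$\lambda^2\sum_{i=0}^{N-1}a_ia_i^*-\kappa\kappa^*=\gamma\gamma',\qquad\gamma,\gamma'\in I^m.\tag{12}$$
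*If $a$ is real, all these polynomials can be chosen real.*

*Proof.* For Hermitian $\lambda$, the left side of (12) equals
$$Q(\lambda)=\sigma\lambda^2+\rho\lambda-1,\qquad\text{where }\ \sigma=\sum_{i\ge1}a_ia_i^*,\quad\rho=a_0+a_0^* .$$
Put $t_0=(1+N^{-1/2})^{-1}$. By (11),
$$1-t_0a_0(1)=t_0,\qquad\sigma(1)t_0^2+\rho(1)t_0-1=0,\qquad 2\sigma(1)t_0+\rho(1)>0.\tag{13}$$

*Step 1: a local model for $\gamma$.* Let $1<r_-\le r_+$ be the smallest and largest moduli of the eigenvalues of $M$. Choose even integers $m\le n_1<\dots<n_d$ with $r_+^{n_i}<r_-^{n_{i+1}}$ for $i<d$. Put
$$P(\xi)=\xi_1^{n_1}+\dots+\xi_d^{n_d}.$$

The substitution $T:f(\xi)\mapsto f(M^T\xi)$ preserves the space of homogeneous polynomials of degree $n_i$. Its eigenvalues on that space have moduli in $[r_-^{n_i},r_+^{n_i}]$. These intervals are disjoint, so the $d$ characteristic polynomials are pairwise coprime. By the Chinese remainder theorem and the Cayley–Hamilton theorem, there are $n\ge1$ and constants $c_{ij}$ with
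$$\xi_i^{n_i}=\sum_{j=0}^nc_{ij}\,T^jP\qquad(1\le i\le d).\tag{14}$$

*Step 2: the choice of $\gamma$.* By (13) and the implicit function theorem, there is a unique real-analytic germ $\Lambda$ with
$$\Lambda(0)=t_0,\qquad \hat\sigma\Lambda^2+\hat\rho\Lambda-1=P.$$
Choose a Hermitian $\lambda_0$ with $\hat\lambda_0=\Lambda+O(|\xi|^{n_d+1})$, and set $\gamma=Q(\lambda_0)$. Then $\hat\gamma=P+O(|\xi|^{n_d+1})$, so $\gamma\in I^m$.

Let $\Delta=\sum_{i=1}^d(2-z_i-z_i^{-1})$. It is Hermitian, lies in $I$, and is positive on $\mathbb T^d\setminus\{1\}$. For each $\zeta\in\mathbb T^d$, the polynomial $x\mapsto\sigma(\zeta)x^2+\rho(\zeta)x-1$ is nonzero. So, after adding a suitable real multiple of $\Delta^{n_d+1}$ to $\lambda_0$, we may also assume that $\gamma$ has no zero in the finite set $\Omega_{n+1}\setminus\{1\}$.

Let $\xi\in\mathbb C^d$ be a small common zero of $\hat\gamma,T\hat\gamma,\dots,T^n\hat\gamma$. By (14), $|\xi_i|^{n_i}\le C\|\xi\|_\infty^{n_d+1}$ for every $i$, with $C$ independent of $\xi$. Taking the largest coordinate gives $\|\xi\|_\infty^{n_d}\le C\|\xi\|_\infty^{n_d+1}$. For small $\xi$ this forces $\xi=0$. This proves (ii).

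*Step 3: the choice of $\lambda$.* By (13) there is a Hermitian $\mu$ with $1+(2\sigma\lambda_0+\rho)\mu\in I^m$. Put $\lambda=\lambda_0+\gamma\mu$. Then
$$Q(\lambda)=\gamma\gamma',\qquad\gamma'=1+(2\sigma\lambda_0+\rho)\mu+\sigma\gamma\mu^2\in I^m .$$
The product $\gamma\Delta$ has no zero in $\Omega_{n+1}\setminus\{1\}$. So, after adding a suitable real multiple of $\Delta^m$ to $\mu$, we may assume that $\lambda$ has none either. This proves (i). Finally, $\lambda(1)=\kappa(1)=t_0$ by (13).

If $a$ is real, then $\hat\sigma$ and $\hat\rho$ are even. Since $P$ is even, so is $\Lambda$, by uniqueness. Hence $\lambda_0$ and $\mu$ can be chosen real. ∎

### 4.3 A change of generators

The next identity is an instance of the classical Eichler transformation of a Hermitian form.

**Lemma 6.** *Let $F_0,\dots,F_{N-1},A\in R$, and let $p_0,\dots,p_{N-1},k\in UR$ satisfy $p_0+k=1$. Put*
$$B=F_0+A,\qquad C=\sum_{i\ge0}p_iF_i-kA,\qquad\Gamma=\sum_{i\ge0}p_ip_i^*-kk^* .$$
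*Then*
$$\sum_{i\ge0}[F_i]-[A]=\sum_{i\ge1}[F_i-p_i^*B]+B\vee\big(C-\tfrac12\Gamma B\big).$$

*Proof.* We have $[F_i-p_i^*B]=[F_i]-B\vee(p_iF_i)+p_ip_i^*[B]$. Since $k=1-p_0$,
$$C-\sum_{i\ge1}p_iF_i=p_0B-A,\qquad\sum_{i\ge1}p_ip_i^*-\Gamma=1-p_0-p_0^* .$$
The right side of the claimed identity is therefore
$$\sum_{i\ge1}[F_i]+B\vee(p_0B-A)+(1-p_0-p_0^*)[B]=\sum_{i\ge1}[F_i]+[B]-B\vee A .$$
Finally, $[B]-B\vee A=[B-A]-[A]=[F_0]-[A]$. ∎

### 4.4 Completion of the proof

Take $\lambda,\kappa,\gamma,\gamma'$ from Lemma 5. Lemma 4 gives $\vartheta\in R$ with $\vartheta(1)=1$ and
$$\lambda\vartheta-\kappa U\vartheta=\gamma H,\qquad H\in I^m .$$
Set $\theta=U\vartheta$ and $\Theta=\theta\theta^*$. We apply Lemma 6 with
$$F_i=\theta e_i,\qquad A=(U\theta)a,\qquad p_i=U(\lambda a_i),\qquad k=U\kappa .$$
Here $p_0+k=1$ and $\sum_i[F_i]-[A]=X_\Theta$. Moreover,
$$\Gamma=U(\gamma\gamma'),\qquad C=(U\lambda)a\theta-kA=a\,U(\lambda\vartheta-\kappa U\vartheta)=a\,U(\gamma H).$$
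Hence $C-\frac12\Gamma B=(U\gamma)G$, where
$$G=a\,UH-\tfrac12(U\gamma')B\in I^m .$$

Put $F=(U\gamma)B\in I^m$. Since $\gamma$ is Hermitian, (2) gives $B\vee\big((U\gamma)G\big)=F\vee G$. Lemma 6 and (3) now yield
$$X_\Theta=\sum_{i=1}^{N-1}[F_i-p_i^*B]+[\tfrac12F+G]-[\tfrac12F-G].$$
This is a bank with $N+1$ generators and one negative sign. Its last two generators lie in $I^m$.

It remains to show that $F_i-p_i^*B\in I^m$. All congruences below are modulo $I^m$. Let $u=(U\lambda)a$.

* By (11), $p_i\equiv ue_i^*$.
* Since $\sum_ie_ie_i^*=1$ and $\Gamma\equiv0$, we have $uu^*\equiv kk^*$.
* Since $C\equiv0$, we have $kA\equiv u\theta$.

Therefore
$$kp_i^*B\equiv u^*e_i(k\theta e_0+u\theta)\equiv\theta e_i\,(kp_0^*+kk^*)=kF_i .$$
As $k(1)\ne0$, it follows that $F_i-p_i^*B\in I^m$.

If $a$ is real, all the polynomials above can be chosen real, by Lemmas 4 and 5. ∎

## 5. Proof of Theorem 3

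**The mask.** In one variable $x$, put
$$h(x)=\frac{1+x+\dots+x^{q-1}}q,\qquad c(x)=\frac{1+x+\dots+x^q}{q+1},\qquad r(x)=\frac{c(x^q)}{c(x)} .$$
The zeros of $c$ are simple, and $x\mapsto x^q$ sends each of them to its inverse. So $r$ is a polynomial. Define
$$a(z)=h(z_1^q)\,r(z_1)^{m+2}\prod_{i=1}^dh(z_i)^m .$$
The first two factors do not vanish on $\Omega$, so $\operatorname{sr}(a)=m$.

The factor of $a$ that depends on $z_1$ equals $h(z_1)^{m+1}f(z_1^q)/f(z_1)$, where $f=hc^{m+2}$. Hence $\hat\phi$ is $f(e^{-i\xi_1})$ times the Fourier transform of a tensor-product B-spline. So $\phi$ is a compactly supported spline in $L_2(\mathbb R^d)$.

**Claim 1.** *No bank for $a$ has $\Theta\ge0$ and all signs positive.*

Let $\zeta=e^{2\pi i/(q+1)}$, so that $\zeta^q=\bar\zeta$. Then $|h(\zeta^{\pm1})|=1/q$, and l'Hôpital's rule gives $|r(\zeta^{\pm1})|=q$. The point $z_0=(\zeta,1,\dots,1)$ therefore satisfies
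$$\tau^2z_0=z_0,\qquad |a(z_0)|=|a(\tau z_0)|=q .$$

Suppose that $\Theta\geq 0$ and all signs are positive. The diagonal of (1) gives $\Theta(z)\ge|a(z)|^2\Theta(\tau z)$. Hence $\Theta(z)\ge2\Theta(\tau^2z)$ for $z\in\mathbb T^d$ near $z_0$. For small $\xi\in\mathbb R^d$ and all $j$, it follows that
$$\Theta\big(z_0e^{-i\xi/q^{2j}}\big)\ge2^j\,\Theta\big(z_0e^{-i\xi}\big)\ge0.$$
Since $\Theta$ is bounded, it vanishes on a neighbourhood of $z_0$ in $\mathbb T^d$. So $\Theta=0$, contradicting $\Theta(1)=1$.

**Claim 2.** *For every Hermitian $\Theta\ne0$, the matrix $X_\Theta(w)$ is nonsingular for some $w\in\mathbb T^d$. If also $\Theta\ge0$, it is positive definite for some $w$.*

Suppose that either assertion fails. If $\Theta(w)=0$, or if $a$ vanishes on all of $\tau^{-1}(w)$, then $X_\Theta(w)=\operatorname{diag}(\Theta(z))_{\tau z=w}$. For such $w$, our supposition implies that $\Theta$ vanishes at some point of $\tau^{-1}(w)$.

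Let $\omega=e^{2\pi i/q}$. Because of the factor $h(z_1^q)$, the mask vanishes on all of $\tau^{-1}(w)$ whenever $w_1=\omega$. By induction, for every $j\ge1$, each $w\in\mathbb T^d$ with $w_1=\omega$ is the image under $\tau^j$ of a zero of $\Theta$.

These zeros lie on the finitely many slices $\{z\in\mathbb T^d:z_1=x\}$ with $x^{q^j}=\omega$. On one of these slices, say $z_1=x_j$, they must form a set of positive $(d-1)$-dimensional measure. For $d=1$ this just means $\Theta(x_j)=0$. Thus $\Theta$ vanishes on that whole slice, and $z_1-x_j$ divides $\Theta$.

The numbers $x_j$ are distinct, because $x_j^{q^l}=1\ne\omega$ for $l>j$. So $\Theta$ has infinitely many distinct linear factors, which forces $\Theta=0$. This contradiction proves the claim.

**Conclusion.** By Claim 2, every bank for $a$ has at least $N$ generators. If $\Theta\ge0$, the bank has at least $N$ positive signs by Claim 2, and at least one negative sign by Claim 1. Thus $s_+(a)\ge N+1$, and Theorem 2 gives equality. ∎

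## 6. What remains open

On the line, Theorem 1 determines $s(a)$ for every mask with $\operatorname{sr}(a)\ge1$. For $d\ge2$ and $M=q\,\mathrm{Id}$, the largest value of $s_+(a)$ over such masks is exactly $N+1$. The largest value of $s(a)$ is $N$ or $N+1$, and I do not know which. No attempt has been made to minimize supports, and the filters $\Theta$ constructed here may have zeros on the torus.

## References

[CHS] C. K. Chui, W. He, J. Stöckler, *Compactly supported tight and sibling frames with maximum vanishing moments*, Appl. Comput. Harmon. Anal. 13 (2002).

[CHSS] C. K. Chui, W. He, J. Stöckler, Q. Sun, *Compactly supported tight affine frames with integer dilations and maximum vanishing moments*, Adv. Comput. Math. 18 (2003).

[DaH] I. Daubechies, B. Han, *Pairs of dual wavelet frames from any two refinable functions*, Constr. Approx. 20 (2004).

[DHRS] I. Daubechies, B. Han, A. Ron, Z. Shen, *Framelets: MRA-based constructions of wavelet frames*, Appl. Comput. Harmon. Anal. 14 (2003).

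[DH1] C. Diao, B. Han, *Generalized matrix spectral factorization and quasi-tight framelets with a minimum number of generators*, Math. Comp. 89 (2020), 2867–2911. Numbering follows arXiv:1806.07961.

[DH2] C. Diao, B. Han, *Quasi-tight framelets with directionality or high vanishing moments derived from arbitrary refinable functions*, arXiv:1806.05241.

[DHL] C. Diao, B. Han, R. Lu, *Generalized matrix spectral factorization with symmetry and applications to symmetric quasi-tight framelets*, arXiv:2112.01143.

[EH] M. Ehler, B. Han, *Wavelet bi-frames with few generators from multivariate refinable functions*, Appl. Comput. Harmon. Anal. 25 (2008).

[HL] B. Han, R. Lu, *Multivariate quasi-tight framelets with high balancing orders derived from any compactly supported refinable vector functions*, Sci. China Math. 65 (2022), 81–110; arXiv:2005.12451.

[HM] B. Han, Q. Mo, *Symmetric MRA tight wavelet frames with three generators and high vanishing moments*, Appl. Comput. Harmon. Anal. 18 (2005).
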